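\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\caa}{(\mathbf{CA},\mathbf A)}
\newcommand{\tH}{\widetilde H}
\newcommand{\Pyr}{\mathrm{Pyr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Loop spaces of polyhedral products]{The homotopy types of loop spaces of polyhedral products for arbitrary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

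\begin{abstract}
For every simplicial complex $K$ and all pointed CW-complexes $A_i$ we give an integral decomposition of the loop space of the polyhedral product $\caa^K$. The factors are built explicitly from the $A_i$ and one finite complex for each non-face of $K$. As a consequence we determine exactly when the loop space of the moment-angle complex $\zk$ is a product of spheres and loops on spheres, and exactly when $\zk$ is a wedge of spheres. We also prove Anick's conjecture for $\zk$ at every odd prime $p\ge m/2$, where $m$ is the number of vertices, and show that this range is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

The moment-angle complex $\zk$ of a simplicial complex $K$ on $m$ vertices can have a complicated homotopy type, but its loop space is often tractable. Grbi\'c, Panov, Theriault and Wu \cite{GPTW} proved that if $K$ is flag, then $\Omega\zk$ is a product of spheres and loops on spheres, rationally and at each odd prime. They also proved that, for flag $K$, the space $\zk$ is a wedge of spheres exactly when $K$ is Golod. Their loop space theorem was made integral by Panov and Theriault \cite{PT} and Stanton \cite{St1}, and the factors were counted by Vylegzhanin \cite{Vy}. Integral decompositions are known for some other families, among them skeleta of flag complexes \cite{St1} and two-dimensional complexes \cite{St2}.

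For arbitrary $K$, the best decomposition that we know of is due to Stanton and Vylegzhanin \cite{SV1}. They show that $\Omega\zk$ is a product of spheres and loops on spheres after finitely many primes are inverted. These include all the torsion primes of $H_*(\Omega\zk)$, and the general bound given for them is $2^{m2^{2^m}}$. The Poincar\'e series of the loop homology is known from work of Berglund \cite{Be}; see \cite{SV1,SV2} for extensions and for the algebra structure.

We place no restriction on $K$ and address the following problems:
\begin{itemize}
\item[--] finding the integral homotopy type of $\Omega\zk$, and more generally of the loop space of a polyhedral product;
\item[--] deciding when $\Omega\zk$ is a product of spheres and loops on spheres, and when $\zk$ is a wedge of spheres;
\item[--] finding the range of primes in which Anick's conjecture holds for $\zk$.
\end{itemize}

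Section~\ref{sec:prelim} collects definitions and known results. In Section~\ref{sec:arr} we attach to each non-face $I$ of $K$ a finite complex $W_I$, a subquotient of a permutohedron. It is Alexander dual to a simplicial complex $\Delta_I$ that occurs in Berglund's formula. We then split certain configuration spaces in terms of the $W_I$.

Section~\ref{sec:main} contains the main result, Theorem~\ref{main}. It is a homotopy equivalence
\[
 \Omega\caa^K\simeq\prod_{v=1}^m\Omega\Bigl(\bigvee_{I_1\cdots I_k\in\Pyr_v}\Sigma Y_{I_1}\wedge\dots\wedge Y_{I_k}\Bigr),
 \qquad Y_I=W_I\wedge\bigwedge_{i\in I}A_i,
\]
where $\Pyr_v$ is an explicit set of words in the non-faces. No prime is inverted, and the $A_i$ need not be suspensions or even connected.

The proof owes its starting point to Dobrinskaya \cite{Do}, who modelled $\Omega(\mathbf X,*)^K$ by coloured particles on a line. She computed its homology over a field and split it stably when the $X_i$ are suspensions. The algebraic link between monomial rings and diagonal arrangements goes back to \cite{PRW}. Our indexing words are pyramids in Viennot's theory of heaps \cite{Vi}.

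In Section~\ref{sec:zk} we show that $\Omega\zk$ is a product of spheres and loops on spheres if and only if every $\Delta_I$ is stably a wedge of spheres (Theorem~\ref{criterion}). This holds integrally and after any localisation. Theorem~\ref{wedge} says that $\zk$ is a wedge of spheres if and only if this condition holds integrally and $K$ is Golod over every field. The Golod property alone does not even force $\zk$ to be a suspension \cite{IY}. For earlier conditions under which $\zk$ is a co-$H$-space or a wedge of spheres, see \cite{BG,AB} and the references there.

In Section~\ref{sec:primes} we prove Anick's conjecture for $\zk$ at every odd prime $p\ge m/2$, torsion primes included (Theorem~\ref{anick}). Theorem~\ref{sharp} shows that a bound linear in $m$ is necessary; we do not determine the best constant. Section~\ref{sec:ex} works out an example.

\section{Preliminaries}\label{sec:prelim}

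Throughout, $K$ is a simplicial complex on $[m]=\{1,\dots,m\}$ containing every singleton, and $K_I$ is its full subcomplex on $I$. A \emph{non-face} is a subset of $[m]$ not in $K$, and a \emph{missing face} is a minimal non-face. For pointed pairs $(X_i,A_i)$ the \emph{polyhedral product} is
\[
 (\mathbf X,\mathbf A)^K=\Bigl\{x\in\prod_{i=1}^mX_i\ \Big|\ \{i\mid x_i\notin A_i\}\in K\Bigr\}.
\]
We write $\caa^K$ when $X_i=CA_i$ is the unreduced cone. The case $A_i=S^1$ is $\zk$, and $DJ(K)=(\CC P^\infty,*)^K$. Homology is integral unless stated otherwise. Empty wedges and products are points.

After looping, polyhedral products reduce to those of the form $\caa^K$.

\begin{proposition}[{\cite[Th.~2.1, 2.3]{HST}}]\label{general}
Let $(X_i,A_i)$ be path-connected pointed CW-pairs, and let $F_i$ be the homotopy fibre of $A_i\to X_i$. Then
\[
 \Omega(\mathbf X,\mathbf A)^K\simeq\Omega(\mathbf{CF},\mathbf F)^K\times\prod_{i=1}^m\Omega X_i.
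\]
In particular, $\Omega DJ(K)\simeq\Omega\zk\times T^m$.
\end{proposition}

We recover spaces from open covers by the following case of \cite[Th.~A.3.1]{Lu}.

\begin{proposition}\label{cover}
Let $\mathcal O$ be a poset in which any two elements have a meet. Let $\{X_O\}_{O\in\mathcal O}$ be an open cover of $X$ with $X_{O\wedge O'}=X_O\cap X_{O'}$. Then $\hocolim_{\mathcal O}X_O\to X$ is a weak equivalence.
\end{proposition}

Since our spaces may be disconnected, we need a variant of Whitehead's theorem.

\begin{lemma}\label{white}
Let $X,Y$ be pointed CW-complexes and let $f\colon\Sigma X\to\Sigma Y$ be a homology isomorphism. Then $\Sigma X\simeq\Sigma Y$, and $f_*^{-1}$ is induced by a map.
\end{lemma}

\begin{proof}
We have $\Sigma X\simeq X_1\vee X_2$, where $X_1$ is a wedge of circles and $X_2$ is the wedge of the suspensions of the components of $X$. Write $\Sigma Y\simeq Y_1\vee Y_2$ likewise. The composite $X_2\to\Sigma X\to\Sigma Y\to Y_2$ is a homology isomorphism of simply connected spaces, so it has a homotopy inverse. The groups $H_1(X_1)$ and $H_1(Y_1)$ have the same rank, and every homomorphism $H_1(Y_1)\to H_1(X_1)$ is induced by a map.
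\end{proof}

\section{Diagonal arrangements}\label{sec:arr}

Let $I\subset[m]$ be nonempty. The faces of the permutohedron on $I$ are indexed by the ordered partitions $(\sigma_1|\cdots|\sigma_k)$ of $I$, such a face having dimension $|I|-k$. Let $\Pi_I$ be the subcomplex of faces with all $\sigma_j\in K$. For $u\in I$ define
\[
 W_{I,u}=\Pi_I\big/\{\text{faces with }u\notin\sigma_1\},\qquad W_I=W_{I,\max I}.
\]
If $|I|=1$, this is $S^0$. If $I$ is a non-face, then $\dim W_I\le|I|-2$.

These complexes have a description by arrangements. For a finite set $P$ and $e\subset P$, let $D_e\subset\R^P$ be the subspace of vectors that are constant on $e$. If $X\subset\R^P$ is open and $X\cap\Gamma$ is closed in $X$, let $X|\Gamma$ be the homotopy cofibre of $(X\setminus\Gamma)_+\to X_+$. By excision, its homotopy type is unchanged when $X$ is replaced by an open subset containing $X\cap\Gamma$. Put
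\[
 M_I=\R^I\setminus\bigcup_{e\subset I,\ e\notin K}D_e,\qquad
 \Gamma_{I,u}=\{t\in\R^I\mid t_u\le t_i\text{ for all }i\in I\}.
\]
Sorting the coordinates of $t$ in increasing order gives an ordered partition of $I$. This divides $\R^I$ into the relatively open cones of the normal fan of the permutohedron. An open union of these cones is homotopy equivalent to the union of the corresponding faces, compatibly with inclusions. Hence
\begin{equation}\label{WM}
 W_{I,u}\simeq M_I|\Gamma_{I,u}.
\end{equation}
In particular, $W_{I,u}$ is contractible if $I\in K$ and $|I|\ge2$.

For a family $S$ of subsets of $P$, let $\pi(S)$ be the finest partition of $P$ in which each member of $S$ lies in a block. For a non-face $I$, take $P=I$ and let $\Delta_I$ be the simplicial complex of all families $S$ of missing faces of $K_I$ such that $\pi(S)$ has at least two blocks. These complexes were introduced in \cite{Be}. We regard $\{\varnothing\}$ as the sphere $S^{-1}$.

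\begin{proposition}\label{dual}
Let $I$ be a non-face with $n$ elements. Then $W_I\simeq S^{n-2}\setminus B$ for a subpolyhedron $B\simeq\Delta_I$. Thus $W_I$ is Spanier--Whitehead dual to $\Delta_I$, with $\tH_j(W_I)\cong\tH^{n-3-j}(\Delta_I)$.
\end{proposition}

\begin{proof}
Let $u=\max I$. Translation and scaling allow us to intersect both spaces in \eqref{WM} with the unit sphere $S^{n-2}$ of the hyperplane $t_u=0$. The cone $\Gamma_{I,u}$ meets this sphere in a spherical simplex $T$. Put $B=T\setminus M_I$. By excision, $W_I$ is the cofibre of $S^{n-2}\setminus T\to S^{n-2}\setminus B$, and the first space is contractible. Finally, $B$ is the union of the convex sets $T\cap D_e$ over the missing faces $e$ of $K_I$, and the nerve of this cover is $\Delta_I$.
\end{proof}

We next prove a splitting of Goresky--MacPherson type (compare \cite{GM,ZZ,Sc}). We need a version that is induced by explicit maps and allows pieces of subspaces.

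Fix a finite set $P$ and a family $E$ of subsets of $P$, each with at least two elements. A \emph{marking} of a partition $h$ of $P$ is a choice of an element $u_b$ in each block $b$. For a marked partition put
\begin{gather*}
 D_h=\bigcap_{b\in h}D_b,\qquad \Gamma_h=\{t\mid t_{u_b}\le t_x\text{ whenever }x\in b\in h\},\\
 E_h=\{e\in E\mid e\text{ lies in a block of }h\},\qquad
 M_h=\R^P\setminus\bigcup_{e\in E_h}D_e,\qquad W_h=M_h|\Gamma_h.
\end{gather*}
Let $U\subset\R^P$ be open and convex, and for $e\in E$ let $B_e\subset U\cap D_e$ be closed in $U$. Write $B_S=\bigcap_{e\in S}B_e$, with $B_\varnothing=U$, and $N=U\setminus\bigcup_{e\in E}B_e$. Suppose that $\mathcal H$ is a set of partitions, each with one chosen marking, such that
\begin{itemize}
\item[(i)] if $h\in\mathcal H$, then $U\cap D_h\ne\varnothing$, and $B_e\cap\Gamma_h=U\cap D_e\cap\Gamma_h$ for all $e\in E_h$;
\item[(ii)] if $S\subset E$ and $\pi(S)\notin\mathcal H$, then $\tH_*(U|B_S)=0$.
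\end{itemize}
For $h\in\mathcal H$, condition (i) gives $N\cap\Gamma_h\subset M_h$. So there is a map
\[
 q_h\colon N_+\longrightarrow N|\Gamma_h\simeq(N\cap M_h)|\Gamma_h\longrightarrow W_h.
\]

\begin{proposition}\label{split}
The maps $q_h$ induce an isomorphism $H_*(N)\cong\bigoplus_{h\in\mathcal H}\tH_*(W_h)$.
\end{proposition}

\begin{proof}
For $T\subset E$ put $U_T=U\setminus\bigcup_{e\in T}B_e$. We show by induction on $|T|$ that, for all $S\subset E$, the map induced by inclusions of pairs
\[
 \psi_{S,T}\colon\tH_*(U_T|B_S)\longrightarrow\bigoplus_{h\in\mathcal H,\ S\subset E_h}\tH_*\bigl(U_{T\cap E_h}\big|B_S\cap\Gamma_h\bigr)
\]
is an isomorphism.

Let $T=\varnothing$, and consider a summand with $h\ne\pi(S)$. By (i), $B_S\cap\Gamma_h=U\cap C$ for the convex cone $C=D_{\pi(S)}\cap\Gamma_h$, which contains $D_h$. As $\pi(S)$ strictly refines $h$, one of its blocks contains no marked element of $h$. The indicator vector $y$ of this block satisfies $y\in C$ and $-y\notin C$. Therefore $U\setminus C$ is star-shaped about $z-\varepsilon y$, where $z\in U\cap D_h$ and $\varepsilon>0$ is small. So the summand vanishes. If $\pi(S)\in\mathcal H$, the remaining component of $\psi_{S,\varnothing}$ is the identity, since $B_S\subset\Gamma_{\pi(S)}$. Otherwise both sides vanish, by (ii).

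For the inductive step, use the long exact sequence
\[
 \cdots\to\tH_*(U_{T\cup\{e\}}|B_S)\to\tH_*(U_T|B_S)\to\tH_*(U_T|B_{S\cup\{e\}})\to\cdots.
\]
A summand of the target with $e\in E_h$ has a sequence of the same form. For a summand with $e\notin E_h$, take the sequence whose first map is the identity and whose third term is zero. The maps $\psi$ commute with these sequences, and the five lemma completes the induction.

Taking $S=\varnothing$ and $T=E$ gives $H_*(N)\cong\bigoplus_h\tH_*(U_{E_h}|\Gamma_h)$. By (i) and excision, $U_{E_h}|\Gamma_h\simeq(U\cap M_h)|\Gamma_h$. The sets $M_h$ and $\Gamma_h$ are invariant under dilations centred at a point of $U\cap D_h$. So $(U\cap M_h)|\Gamma_h\to W_h$ is also an equivalence.
\end{proof}

\begin{corollary}\label{mark}
For every $u\in I$ we have $\Sigma W_{I,u}\simeq\Sigma W_I$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{split} with $U=\R^I$, $E$ the non-faces in $I$, $B_e=D_e$, and $\mathcal H$ the set of all partitions. Let $V\subset H_*(M_I)$ be the common kernel of the $(q_h)_*$ with $h\ne\{I\}$. For any marking $u$ of $\{I\}$, the group $V$ maps isomorphically to $\tH_*(W_{I,u})$. Lemma~\ref{white}, applied to the sum of the maps $\Sigma q_h$, gives a map $\Sigma W_{I,u}\to\Sigma(M_I)_+$ inducing an isomorphism onto $V$. Its composite with $\Sigma(M_I)_+\to\Sigma W_I$ is a homology isomorphism, and Lemma~\ref{white} applies again.
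\end{proof}

A \emph{pyramid at} $v\in[m]$ is a word $w=I_1\cdots I_k$ of non-faces, $k\ge1$, such that
\begin{equation}\label{pyr}
 \max I_1=v,\qquad I_j\subset[v-1]\ \text{ and }\ I_j\cap(I_1\cup\dots\cup I_{j-1})\ne\varnothing\quad\text{for }j\ge2.
\end{equation}
Letters may repeat. Two words are identified if they differ by interchanges of adjacent disjoint letters. Let $\Pyr_v$ be the set of pyramids at $v$, and put $W_w=W_{I_1}\wedge\dots\wedge W_{I_k}$. For $\alpha\in\Z_{\ge0}^{m-1}$, let $\Pyr(\alpha)\subset\Pyr_m$ consist of the pyramids in which each $i<m$ lies in exactly $\alpha_i$ letters.

Pyramids arise from the following configuration spaces. Let $P(\alpha)$ consist of a \emph{root} $\rho$ of colour $m$ and \emph{particles} $(i,j)$ of colour $i$, for $i<m$ and $1\le j\le\alpha_i$. The \emph{predecessors} of $(i,j)$ are the $(i,j')$ with $j'<j$. Let $E$ be the family of subsets of $P(\alpha)$ whose colours are distinct and form a non-face. Put
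\begin{gather*}
 U=\{t\in\R^{P(\alpha)}\mid t_{i,1}<\dots<t_{i,\alpha_i}\text{ for all }i\},\\
 B_e=\{t\in U\cap D_e\mid t_x\ge t_\rho\text{ for }x\in e\},\qquad
 N(\alpha)=U\setminus\bigcup_{e\in E}B_e.
\end{gather*}
So the colours of a non-face may collide only strictly to the left of the root. Forgetting a particle $x$ of colour $i$ defines a map $d_x\colon N(\alpha)\to N(\alpha-\mathbf e_i)$. Let $V(\alpha)\subset H_*(N(\alpha))$ be the common kernel of all the $(d_x)_*$.

\begin{proposition}\label{theta}
For $\alpha\ne0$ there is a map $\theta_\alpha\colon\bigvee_{w\in\Pyr(\alpha)}\Sigma W_w\to\Sigma N(\alpha)_+$ which in reduced homology is an isomorphism onto the suspension of $V(\alpha)$.
\end{proposition}

\begin{proof}
Call a block \emph{big} if it has at least two elements. Call a partition $h$ of $P(\alpha)$ \emph{admissible} if $U\cap D_h\ne\varnothing$ and every big block not containing $\rho$ has a particle with a predecessor in a big block. The colours within each block are then distinct. Mark $\rho$ in its block. In each other big block, mark the particle of greatest colour among those with a predecessor in a big block. Let $\mathcal H$ be the set of admissible partitions.

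To check (i), choose $z\in U\cap D_h$ and let $t\in U\cap\Gamma_h$. We claim that $t_x\ge t_\rho$ for every $x$ in a big block $b$. This is clear if $\rho\in b$. Otherwise $t_x\ge t_{u_b}>t_{x'}$, where $x'$ lies in a big block on which $z$ is smaller, and induction applies. The claim implies (i).

To check (ii), suppose that $h=\pi(S)$ is not admissible. The set $B_S$ consists of the $t\in U\cap D_h$ with $t_x\ge t_\rho$ on all big blocks, and we may assume that it is nonempty. Then there is a big block $b\not\ni\rho$ such that all predecessors of its particles are singletons of $h$. Let $y\in D_h$ be the indicator vector of $b$ together with these predecessors. The flow $t\mapsto t-sy$, $s\ge0$, preserves both $U$ and $U\setminus B_S$. It eventually moves any compact subset of $U$ off $B_S$. Hence $H_*(U,U\setminus B_S)=0$.

Deleting a particle $x$ of colour $i$ is a bijection $h\mapsto h-x$ from the admissible partitions of $P(\alpha)$ having $\{x\}$ as a block to the admissible partitions of $P(\alpha-\mathbf e_i)$. It preserves markings, and $M_h$, $\Gamma_h$ are the products of $M_{h-x}$, $\Gamma_{h-x}$ with a line. Thus $W_h\simeq W_{h-x}$ and $q_h\simeq q_{h-x}d_x$. Proposition~\ref{split} for $\alpha-\mathbf e_i$ shows that $\ker(d_x)_*$ is the common kernel of the $(q_h)_*$ with $\{x\}\in h$. The same proposition for $\alpha$ now gives
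\[
 V(\alpha)\xrightarrow{\ \cong\ }\bigoplus_{h\in\mathcal H'}\tH_*(W_h),
\]
where $\mathcal H'$ consists of the admissible partitions in which no particle is a singleton. By Lemma~\ref{white}, applied to the sum of all the $\Sigma q_h$, the inverse is induced by a map $\bigvee_{h\in\mathcal H'}\Sigma W_h\to\Sigma N(\alpha)_+$.

Given $h\in\mathcal H'$, list the colour sets $I_1,\dots,I_k$ of its blocks in nondecreasing order of some $z\in U\cap D_h$. By admissibility, a lowest big block contains $\rho$. So all $|I_j|\ge2$, and \eqref{pyr} holds with $v=m$. Conversely, such a word determines $h\in\mathcal H'$ by naming the $j$th occurrence of $i$ as $(i,j)$. The words determining $h$ are the linear extensions of the partial order on its blocks generated by the predecessor relation. They therefore form one class under interchanges of adjacent disjoint letters. By \eqref{WM} and Corollary~\ref{mark}, $\Sigma W_h\simeq\Sigma W_{I_1}\wedge\dots\wedge W_{I_k}$. This is contractible if some $I_j$ is a face, and the other classes make up $\Pyr(\alpha)$.
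\end{proof}

\section{The homotopy type of $\Omega\caa^K$}\label{sec:main}

Let $A_1,\dots,A_m$ be pointed CW-complexes. For a non-face $I$ and a pyramid $w=I_1\cdots I_k$, put
\[
 Y_I=W_I\wedge\bigwedge_{i\in I}A_i,\qquad Y_w=Y_{I_1}\wedge\dots\wedge Y_{I_k}.
\]

\begin{theorem}\label{main}
For every $K$ and all $A_1,\dots,A_m$ the following hold:
\begin{itemize}
\item[(a)] the homotopy fibre of the projection $\caa^{K_{[v]}}\to\caa^{K_{[v-1]}}$ is homotopy equivalent to $\bigvee_{w\in\Pyr_v}\Sigma Y_w$;
\item[(b)] $\Omega\caa^K\simeq\prod_{v=1}^m\Omega\bigl(\bigvee_{w\in\Pyr_v}\Sigma Y_w\bigr)$;
\item[(c)] if the $A_i$ are connected, then $\Omega\caa^K$ is a weak product of spaces $\Omega\Sigma(Y_{w_1}\wedge\dots\wedge Y_{w_l})$, one for each $v$ and each basic Lie product, with letters $w_1,\dots,w_l$, on the set $\Pyr_v$.
\end{itemize}
\end{theorem}

Together with Proposition~\ref{general}, this decomposes $\Omega(\mathbf X,\mathbf A)^K$ for all path-connected pairs. The proof needs four lemmas. Let $K'=K_{[m-1]}$, and let $L=\{\sigma\subset[m-1]\mid\sigma\cup\{m\}\in K\}$ be the link of $m$, viewed as a complex on $[m-1]$ that may omit some singletons. Let $F$ be the homotopy fibre of $\caa^L\to\caa^{K'}$. The first lemma is a standard use of Mather's cube lemma; compare \cite{PT}.

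\begin{lemma}\label{fibre}
The homotopy fibre of $\caa^K\to\caa^{K'}$ is $\Sigma F\wedge A_m$.
\end{lemma}

\begin{proof}
The space $\caa^K$ is the homotopy pushout of
\[
 \caa^{K'}\times A_m\longleftarrow\caa^L\times A_m\longrightarrow\caa^L\times CA_m.
\]
Taking homotopy fibres over $\caa^{K'}$ gives the homotopy pushout of the projections $A_m\leftarrow F\times A_m\to F$, which is the join $F*A_m$.
\end{proof}

Let $\mathcal D$ be the category with objects $\langle k\rangle=\{0<1<\dots<k\}$, $k\ge0$, and with the order-preserving maps fixing $0$ as morphisms. A pointed set or space $A$ gives a functor $\langle k\rangle\mapsto A^k$, in which $f\colon\langle k\rangle\to\langle k'\rangle$ acts by
\begin{equation}\label{action}
 (f_*a)_j=a_{\min\{l\,\mid\,f(l)\ge j\}}.
\end{equation}
Here the minimum of the empty set is $k+1$, and $a_{k+1}=*$. We view multi-indices as objects of $\mathcal D^{m-1}$, and write $\mathbf A^\alpha=\prod_iA_i^{\alpha_i}$ and $\mathbf A^{\wedge\alpha}=\bigwedge_iA_i^{\wedge\alpha_i}$.

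Let $\mathcal O$ be the poset, under inclusion, of tuples $O=(O_1,\dots,O_{m-1})$ of the following kind. Each $O_i\subset\R$ is a finite union of open intervals, is bounded above and contains $(-\infty,0)$. The set $\{i\mid s\in O_i\}$ lies in $K'$ for $s>0$, and in $L$ for $s=0$. This poset is closed under intersection. Number the components of $O_i$ from left to right as $0,\dots,k_i(O)$. This defines a functor $k\colon\mathcal O\to\mathcal D^{m-1}$. Replacing each $A_i$ by its singular complex, define simplicial sets
\[
 \widehat F=\hocolim_{O\in\mathcal O}\mathbf A^{k(O)},\qquad
 \widehat N(\alpha)=\hocolim_{O\in\mathcal O}\Hom_{\mathcal D^{m-1}}(\alpha,k(O)).
\]

\begin{lemma}\label{models}
There are weak equivalences $F\simeq\widehat F$ and $N(\alpha)\simeq\widehat N(\alpha)$. Under the second, $d_x$ corresponds to precomposition with the injection omitting $x$.
\end{lemma}

\begin{proof}
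Let $c_i$ be the apex of $CA_i$ and put $A_i'=CA_i\setminus\{c_i\}$. Replacing the pairs $(CA_i,A_i)$ by $(CA_i,A_i')$ preserves the weak homotopy type of a polyhedral product, since both versions are homotopy colimits over the face poset. So we may take $F$ to be the space of paths $\gamma\colon[0,\infty]\to\prod_{i<m}CA_i$ with $\gamma(\infty)=*$ such that $\{i\mid\gamma_i(s)=c_i\}$ lies in $K'$ for all $s$, and in $L$ for $s=0$.

Let $F_O$ be the open set of paths with $\gamma_i^{-1}(c_i)\subset O_i$ for all $i$. These sets cover $F$: by compactness, one may take $O_i$ to be the union of $(-\infty,0)$ and a small $\varepsilon$-neighbourhood of $\gamma_i^{-1}(c_i)$. Also $F_O\cap F_{O'}=F_{O\cap O'}$. The conditions involving $K'$ and $L$ are automatic for paths with $\gamma_i^{-1}(c_i)\subset O_i$, so $F_O$ is a product over $i$. Consider
\[
 F_O\longrightarrow\prod_i\mathrm{Map}_*\bigl([0,\infty]\setminus O_i,A_i'\bigr)\longleftarrow\mathbf A^{k(O)}.
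\]
The first map is restriction. It is a fibration with contractible fibres, as the cones are contractible. The set $[0,\infty]\setminus O_i$ consists of $k_i(O)+1$ closed intervals, the last containing the base point $\infty$. The second map is the inclusion of the locally constant maps into the $A_i$, and is also an equivalence. Both maps are natural in $O$, with restriction acting by \eqref{action}. Proposition~\ref{cover} gives $F\simeq\widehat F$.

Similarly, the open sets $N_O=\{t\in U\mid t_{i,j}-t_\rho\in O_i\text{ for all }i,j\}$ lie in $N(\alpha)$, cover it, and satisfy $N_O\cap N_{O'}=N_{O\cap O'}$. The components of $N_O$ are convex. They are indexed by $\Hom(\alpha,k(O))$, by recording the component of $O_i$ that each particle occupies. This is natural in $O$ and commutes with forgetting particles.
\end{proof}

The maps \eqref{action} involve the diagonal of $A$, so the usual splitting of the homology of $A^k$ is not natural on $\mathcal D$. A discrete form of Chen's iterated integrals gives one that is.

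For a pointed set $A$, let $\bar A$ be the kernel of the augmentation $\Z[A]\to\Z$. Let $R^n_k$ be the quotient of $\Z[\Hom_{\mathcal D}(\langle n\rangle,\langle k\rangle)]$ by the non-injective maps.

\begin{lemma}\label{phi}
There is an isomorphism $\Phi\colon\Z[A^k]\to\bigoplus_{n\ge0}R^n_k\otimes\bar A^{\otimes n}$, natural in $A$ and in $\langle k\rangle$, such that $\Phi(x)=\mathrm{id}\otimes x$ for $x\in\bar A^{\otimes k}\subset\Z[A^k]$.
\end{lemma}

\begin{proof}
Identify $R^n_k$ with the degree $n$ part of the commutative ring
\[
 R_k=\Z[\xi_1,\dots,\xi_k]/(\xi_1^2,\dots,\xi_k^2)
\]
by $g\mapsto\xi_{g(1)}\cdots\xi_{g(n)}$, where $\xi_0=0$. A morphism $f$ acts by $\xi_j\mapsto\xi_{f(j)}$. In the product of $R_k$ with the tensor algebra on $\bar A$, set
\[
 \Phi(a_1,\dots,a_k)=\bigl(1+\xi_1(a_1-a_2)\bigr)\bigl(1+\xi_2(a_2-a_3)\bigr)\cdots\bigl(1+\xi_k(a_k-a_{k+1})\bigr).
\]
Since $(1+\xi_jx)(1+\xi_jy)=1+\xi_j(x+y)$, the factors indexed by a fibre of $f$ telescope when $f$ is applied. This proves naturality.

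Let $\Phi'$ be the product of the last $k-1$ factors. The group $\Z[A^k]$ is the direct sum of $\bar A\otimes\Z[A^{k-1}]$ and the span of the tuples with $a_1=a_2$. On the first summand $\Phi(x\otimes y)=\xi_1x\,\Phi'(y)$, and on the second $\Phi=\Phi'$. By induction on $k$, these summands map isomorphically onto the terms with and without $\xi_1$, respectively. The last assertion follows by the same induction.
\end{proof}

Let $Q(\alpha)$ be the quotient of $\widehat N(\alpha)$ by the simplicial subset given by the morphisms that are non-injective in some colour. Thus $Q(0)=\widehat N(0)_+\simeq S^0$.

\begin{lemma}\label{normal}
The quotient map sends $V(\alpha)$ isomorphically onto $\tH_*(Q(\alpha))$.
\end{lemma}

\begin{proof}
A contravariant functor from $\mathcal D$ to abelian groups has all the operators of a simplicial abelian group except $d_0$. The simplicial identities show, as in the usual normalisation theorem, that
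\[
 (1-s_0d_1)(1-s_1d_2)\cdots(1-s_{n-1}d_n)
\]
is the projection of its value at $\langle n\rangle$ onto $\bigcap_{j=1}^n\ker d_j$ along $\sum_{j=0}^{n-1}\operatorname{im}s_j$. Now $\widehat N(\alpha)$ is contravariant in $\alpha$. Let $\epsilon$ be the product of these commuting projections over all colours. On $\Z[\widehat N(\alpha)]$ the kernel of $\epsilon$ is spanned by the non-injective morphisms. So the quotient map identifies the direct summand $\operatorname{im}\epsilon$ with the reduced chains of $Q(\alpha)$. The homology of this summand is the image of $\epsilon$ on $H_*(\widehat N(\alpha))$, which is $V(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (a) we may assume that $v=m$. Apply Lemma~\ref{phi} in each colour and each simplicial degree, and pass to homotopy colimits. This gives an isomorphism of simplicial abelian groups $\Z[\widehat F]\cong\bigoplus_\alpha\widetilde\Z[Q(\alpha)\wedge\mathbf A^{\wedge\alpha}]$, and hence
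\begin{equation}\label{HF}
 H_*(\widehat F)\cong\bigoplus_\alpha\tH_*\bigl(Q(\alpha)\wedge\mathbf A^{\wedge\alpha}\bigr).
\end{equation}
The summand $\alpha=0$ is generated by the base point. We realise the other summands by maps.

The formula $(g,a)\mapsto g_*a$ defines $\mathrm{ev}\colon\widehat N(\alpha)\times\mathbf A^\alpha\to\widehat F$. Consider the subgroup
\begin{equation}\label{incl}
 \Z[\widehat N(\alpha)]\otimes\bigotimes_i\bar A_i^{\otimes\alpha_i}\subset\Z[\widehat N(\alpha)\times\mathbf A^\alpha].
\end{equation}
By naturality and the last assertion of Lemma~\ref{phi}, $\Phi\circ\mathrm{ev}$ maps it to the summand indexed by $\alpha$, by the map induced by $\widehat N(\alpha)_+\to Q(\alpha)$.

The space $\Sigma(A_{i+})$ is the unreduced suspension of $A_i$ with its poles identified. So the projection $\Sigma(A_{i+})\to\Sigma A_i$ has a right homotopy inverse whose composite with $\Sigma(A_{i+})\to\Sigma S^0$ is null. Applying these maps to one factor at a time, we obtain
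\[
 s\colon\Sigma\widehat N(\alpha)_+\wedge\mathbf A^{\wedge\alpha}\longrightarrow\Sigma\bigl(\widehat N(\alpha)\times\mathbf A^\alpha\bigr)_+.
\]
It is a right homotopy inverse of the projection, and it becomes null when any coordinate of $\mathbf A^\alpha$ is forgotten. Since $\Z[A_i]=\Z\oplus\bar A_i$, these two properties force $s_*$ to be the map induced by \eqref{incl}.

By Proposition~\ref{theta} and Lemma~\ref{normal}, the composite of $\theta_\alpha$ with $\Sigma\widehat N(\alpha)_+\to\Sigma Q(\alpha)$ is a homology isomorphism. It remains one after smashing with $\mathbf A^{\wedge\alpha}$. Therefore
\[
 \Sigma\mathrm{ev}_+\circ s\circ(\theta_\alpha\wedge1)\colon\bigvee_{w\in\Pyr(\alpha)}\Sigma W_w\wedge\mathbf A^{\wedge\alpha}\longrightarrow\Sigma\widehat F_+
\]
induces an isomorphism onto the summand of \eqref{HF} indexed by $\alpha$. Take the wedge of these maps over $\alpha\ne0$ and project to $\Sigma\widehat F$. The result is a homology isomorphism, so Lemmas~\ref{white} and~\ref{models} give
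\[
 \Sigma F\simeq\bigvee_{\alpha\ne0}\ \bigvee_{w\in\Pyr(\alpha)}\Sigma W_w\wedge\mathbf A^{\wedge\alpha}.
\]
As $W_w\wedge\mathbf A^{\wedge\alpha}\wedge A_m=Y_w$, part (a) follows from Lemma~\ref{fibre}.

Each projection in (a) has a section, so its fibration splits after looping. This gives (b), and the Hilton--Milnor theorem gives (c).
\end{proof}

\section{The case of a moment-angle complex}\label{sec:zk}

From now on $A_i=S^1$. For a non-face $I$ with $n$ elements,
\begin{equation}\label{range}
 \Sigma Y_I=\Sigma^{n+1}W_I\ \text{ is $n$-connected and has dimension at most }2n-1.
\end{equation}
So $\Sigma Y_I$ lies in the stable range. It is a retract of $\Sigma\Omega\Sigma Y_I$, and hence of $\Sigma\Omega\zk$, because the one-letter word $I$ is a pyramid.

\begin{corollary}\label{torsion}
A group $\Z/p^s$ is a direct summand of $H_*(\Omega\zk)$ if and only if it is a direct summand of $H_*(\Delta_I)$ for some non-face $I$. In particular, a single positive integer annihilates all torsion in $H_*(\Omega\zk)$.
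\end{corollary}

\begin{proof}
By Theorem~\ref{main} and the James splitting, $\Sigma\Omega\zk$ is a wedge of suspended smash products of the $Y_I$, in which each $\Sigma Y_I$ occurs. The K\"unneth formula creates no new cyclic summands of prime power order. Now apply Proposition~\ref{dual}.
\end{proof}

\begin{theorem}\label{criterion}
Let $K$ be any simplicial complex, and localise at a subring $R\subset\Q$; the case $R=\Z$ is allowed. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\Omega\zk$ is a finite type product of spheres and loops on spheres;
\item[(b)] $\Omega\zk$ is a finite type product of spaces $\Omega S^n$ with $n\ge3$;
\item[(c)] $\Sigma\Omega\zk$ is a wedge of spheres;
\item[(d)] $\Delta_I$ is stably a wedge of spheres for every non-face $I$.
\end{itemize}
\end{theorem}

\begin{proof}
A simply connected $R$-local space is a wedge of spheres exactly when its homology is $R$-free and its Hurewicz map is onto.

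(b)$\Rightarrow$(a) is clear. (a)$\Rightarrow$(c) follows from the James splitting and the splitting of a suspended product.

(c)$\Rightarrow$(d) The criterion above passes to retracts, so each $\Sigma Y_I$ is a wedge of spheres. Apply Proposition~\ref{dual}.

(d)$\Rightarrow$(b) By duality, $\Sigma Y_I$ has free homology and a surjective stable Hurewicz map. By \eqref{range} and the Freudenthal theorem, it is a wedge of spheres of dimension at least $3$. Treating one smash factor at a time, we see that each $\Sigma Y_w$ is too. The connectivity of $Y_w$ tends to infinity with the length of $w$. So (b) follows from Theorem~\ref{main}(b) and the Hilton--Milnor theorem.
\end{proof}

\begin{remark}
If $K$ is flag, then $M_I$ is a union of open chambers of a hyperplane arrangement. Let $u=\max I$. Either a chamber lies in $\Gamma_{I,u}$, or some coordinate other than $t_u$ can be decreased indefinitely within it. In the second case removing $\Gamma_{I,u}$ does not change its homotopy type. So $W_I$ is a wedge of $0$-spheres, and we recover the decompositions of \cite{GPTW,St1,Vy} for flag complexes.
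\end{remark}

Let $P(\,\cdot\,)$ denote the Poincar\'e series. By Golod's characterisation, translated as in the proof of \cite[Th.~3.2]{GPTW}, $K$ is Golod over a field $\kk$ if and only if
\begin{equation}\label{golod}
 P\bigl(H_*(\Omega\zk;\kk)\bigr)=\frac1{1-P\bigl(\Sigma^{-1}\tH_*(\zk;\kk)\bigr)}.
\end{equation}

\begin{theorem}\label{wedge}
For any simplicial complex $K$ the following are equivalent:
\begin{itemize}
\item[(a)] $\zk$ is homotopy equivalent to a wedge of spheres;
\item[(b)] $K$ is Golod over every field, and $\Delta_I$ is stably a wedge of spheres for every non-face $I$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) The Bott--Samelson theorem gives \eqref{golod}. The Hilton--Milnor theorem and Theorem~\ref{criterion} give the second condition.

(b)$\Rightarrow$(a) The cobar spectral sequence converges to $H_*(\Omega\zk;\kk)$, and its $E^1$-term is the tensor algebra on $\Sigma^{-1}\tH_*(\zk;\kk)$. By \eqref{golod} it collapses. Its edge homomorphism is the homology suspension, so the evaluation map $\Sigma\Omega\zk\to\zk$ is onto in mod $p$ homology for every $p$. By Theorem~\ref{criterion}, its source is a wedge of spheres. Thus every reduced mod $p$ homology class of $\zk$ is the reduction of a spherical integral class. It follows that the finitely generated group $H_*(\zk)$ is torsion-free and that the Hurewicz map is onto. Since $\zk$ is simply connected, it is a wedge of spheres.
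\end{proof}

\section{Anick's conjecture at a given prime}\label{sec:primes}

Let $p$ be an odd prime. We say that \emph{Anick's conjecture holds for $X$ at $p$} if $\Omega X$ is $p$-locally a finite type product of spheres, loops on spheres, and the Cohen--Moore--Neisendorfer spaces $S^{2n+1}\{p^s\}$ and $T^{2n+1}\{p^s\}$. We use two known facts; see \cite[\S2.2]{SV1} and \cite{St2}. The loop space of a finite type wedge of simply connected spheres and Moore spaces is such a product. Conversely, the suspension of such a product is a wedge of spheres and Moore spaces.

\begin{theorem}\label{anick}
Let $K$ have $m$ vertices and $r$ missing faces, and let $p$ be an odd prime with $2p\ge\min(m,r)$. Then
\begin{itemize}
\item[(a)] Anick's conjecture holds for $\zk$ and $DJ(K)$ at $p$;
\item[(b)] $\Omega\zk$ is $p$-locally a product of loops on spheres if and only if no $H_*(\Delta_I)$ has $p$-torsion.
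\end{itemize}
\end{theorem}

\begin{proof}
Localise at $p$. Let $X$ be a finite connected complex of dimension at most $2p-2$. The stable stems vanish in degrees strictly between $0$ and $2p-3$. So the Hurewicz map $\pi_j^s(X)\to\tH_j(X)$ is bijective for $j\le2p-3$ and onto for $j=2p-2$, where the homology is free. Hence $X$ is stably a wedge of spheres and Moore spaces. The same follows for disconnected $X$.

If $2p\ge m$, this applies to $W_I$. If $2p\ge r$, it applies to $\Delta_I$, which is a simplex or has dimension at most $r-2$. The conclusion is preserved by duality. So in both cases $W_I$ is stably a wedge of spheres and Moore spaces, and (b) follows from Theorem~\ref{criterion}.

By \eqref{range} and the Freudenthal theorem, $\Sigma Y_I$ is the suspension of a wedge of simply connected spheres and Moore spaces. For odd $p$ such wedges are closed under smash products \cite[Cor.~6.6]{Ne}. So every $\Sigma Y_w$ is a wedge of spheres and Moore spaces. Now (a) follows from Theorem~\ref{main}(b) and Proposition~\ref{general}.
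\end{proof}

To show that the bound must be linear in $m$, we need a small complex carrying the reduced power $\mathcal P^1$. We use the idea of locating a point by the signs of a few random linear measurements, as in \cite{PV}.

\begin{lemma}\label{small}
There is a constant $c$ such that for every odd prime $p$ there is a simplicial complex $L$ with at most $cp$ vertices and with $\mathcal P^1\ne0$ on $H^*(L;\Z/p)$.
\end{lemma}

\begin{proof}
View $\CC P^p$ as the set of rank one orthogonal projections of $\CC^{p+1}$, and let $\|\cdot\|$ be the operator norm. These projections are unit vectors in the Euclidean space of Hermitian matrices with inner product $\operatorname{tr}(HH')$. For $x,x'\in\CC P^p$ put
\[
 S_{x,x'}=\{H\mid\operatorname{tr}(Hx)\operatorname{tr}(Hx')<0\}.
\]
Its standard Gaussian measure is the angle between $x$ and $x'$ divided by $\pi$, which is at least $\|x-x'\|/\pi$.

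For fixed $H$, membership in $S_{x,x'}$ is decided by the sign of a quartic polynomial in the $d=4p+4$ real coordinates of vectors spanning the images of $x$ and $x'$. Any $n\ge d$ such polynomials have at most $(200n/d)^d$ sign patterns \cite[Th.~6.2.1]{Ma}. So the family $\{S_{x,x'}\}$ has VC-dimension $O(p)$. The $\varepsilon$-net theorem \cite[Th.~10.2.4]{Ma} says that in a family of VC-dimension $D$, all sets of measure at least $\varepsilon$ can be met by $O(D\varepsilon^{-1}\log\varepsilon^{-1})$ points. Hence there are $H_1,\dots,H_n$, with $n=O(p)$, such that $S_{x,x'}$ contains some $H_j$ whenever $\|x-x'\|\ge1/4$.

Define $f\colon\CC P^p\to\R^n$ by $f_j(x)=\operatorname{tr}(H_jx)$, and put
\[
 G_x=\{y\in\R^n\mid y_jf_j(x)>0\text{ whenever }f_j(x)\ne0\},\qquad G=\bigcup_xG_x.
\]
Then $f(x)\in G_x$, and $G_x\cap G_{x'}\ne\varnothing$ implies $\|x-x'\|<1/4$. Choose a partition of unity $\lambda_x$ subordinate to a finite subcover of $G$ by the $G_x$, and let $g(y)=\sum_x\lambda_x(y)x$. For every $x$ and every $y\in G_x$ we have $\|g(y)-x\|<1/4$. So the largest eigenvalue of $g(y)$ is simple, and its eigenline defines a map $G\to\CC P^p$. The segment from $g(f(x))$ to $x$ shows that this map is a left homotopy inverse of $f$. Since $\mathcal P^1$ is nonzero on $H^2(\CC P^p;\Z/p)$, it is nonzero on $H^2(G;\Z/p)$.

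In particular $G\ne\R^n$, so $0\notin G$. Thus $G$ deformation retracts onto its intersection with the boundary of the cross-polytope. This intersection is an open union of open faces. Its complement is a subcomplex $L$ with at most $2n$ vertices, Spanier--Whitehead dual to $G$. The conjugate of $\mathcal P^1$ in the Steenrod algebra is $-\mathcal P^1$, so $\mathcal P^1\ne0$ on $H^*(L;\Z/p)$.
\end{proof}

\begin{theorem}\label{sharp}
There is a constant $C$ such that, for every odd prime $p$ and every $m\ge Cp$, Anick's conjecture fails at $p$ for the moment-angle complex of some $K$ on $[m]$.
\end{theorem}

\begin{proof}
Take $L$ as in Lemma~\ref{small}, with vertex set $[l]$. Let $K$ be the union of the full simplex on $[l]$ and the cone on $L$ with apex $l+1$. By Lemma~\ref{fibre}, $\zk\simeq\Sigma^2\mathcal Z_L$. Being a suspension, this space is a retract of $\Sigma\Omega\zk$. The splitting of \cite[Th.~2.21]{BBCG} shows that it has $\Sigma^{l+3}L$ as a wedge summand. So $\mathcal P^1\ne0$ on $H^*(\Sigma\Omega\zk;\Z/p)$, and $\Sigma\Omega\zk$ is not $p$-locally a wedge of spheres and Moore spaces. Taking cones on $K$ adds vertices without changing the homotopy type of $\zk$.
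\end{proof}

\section{An example: A chain of three missing triangles}\label{sec:ex}

Let $K$ be the complex on $[7]$ with missing faces
\[
 a=\{1,2,3\},\qquad b=\{3,4,5\},\qquad c=\{5,6,7\}.
\]
It is four-dimensional and not flag. If the missing faces contained in a non-face $I$ do not connect $I$, then $\Delta_I$ is a simplex and $\Sigma Y_I$ is contractible. Six non-faces remain, and Proposition~\ref{dual} gives
\[
\begin{array}{c|ccc}
 I & a,\ b,\ c & a\cup b,\ b\cup c & [7]\\ \hline
 \Delta_I & S^{-1} & S^0 & S^1\\
 \Sigma Y_I & S^5 & S^8 & S^{11}
\end{array}
\]

Pyramids in these letters occur at $v=3,5,7$. At $3$ there is only $a$, so the fibre in Theorem~\ref{main}(a) is $S^5$. At $5$ a pyramid is $b$ or $a\cup b$ followed by a power of $a$, so the fibre is $\bigvee_{j\ge0}(S^{5+4j}\vee S^{8+4j})$. At $7$ a pyramid is one of $c$, $b\cup c$, $[7]$ followed by any word in $a$, $b$, $a\cup b$, except that $a$ cannot come directly after $c$. The fibre is a wedge of spheres in which the number of copies of $S^{n+1}$ is the coefficient of $t^n$ in
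\[
 \frac{t^4(1-t^4)+t^7+t^{10}}{1-2t^4-t^7}.
\]
Multiplying the Poincar\'e series of the three loop spaces, we obtain an integral homotopy equivalence $\Omega\zk\simeq\prod_{n}(\Omega S^{n+1})^{\times D_n}$, where
\[
 \prod_n(1-t^n)^{D_n}=1-3t^4-2t^7+t^8-t^{10}.
\]
The space $\zk$ itself is not a wedge of spheres, since it retracts onto $\mathcal Z_{K_{a\cup c}}=S^5\times S^5$. Here the condition on the $\Delta_I$ in Theorem~\ref{wedge} holds, and the Golod condition fails.

\end{document}
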